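# Sharp Mesh Quality Metrics for Rational Bernstein–Bézier Discretizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known conditions for optimal convergence of curved finite elements are sufficient conditions. We replace them by two-sided estimates. To each rational Bernstein–Bézier simplex or hypercube of degree $p$ we attach one number $\mu_e$, computable up to a constant factor from the control points and weights. We prove that the worst-case best approximation error in the maximum norm is comparable to $\mu_e$, with constants depending only on the degree and the dimension. Nothing is assumed about the Jacobian, the aspect ratio or the positive weights. On a whole mesh, the $L^q$ error is comparable to $\|\mu\|_{L^q}$, and only the lower bound for finite $q$ depends on the weights. It follows that the optimal-order estimate of Engvall and Evans holds on shape regular simplices if and only if $\mu_e=O(h_e^{p+1})$. For polynomial elements we obtain a converse of the Ciarlet–Raviart theorem: its bounds on the derivatives of the element map are necessary.

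## 1. Introduction

A high-order finite element space on a curved mesh can lose accuracy even when every element is invertible. Engvall and Evans [8] extended the theory of Ciarlet and Raviart [6] to rational Bernstein–Bézier elements. They gave conditions that exclude such a loss and turned them into mesh quality metrics. They also observed that their conditions are not necessary, and asked whether the error bounds can be sharpened. Our aims are (i) to determine the approximation error of a curved element up to a constant factor, (ii) to deduce necessary and sufficient conditions for optimal convergence, and (iii) to make these conditions computable.

All three aims are met by one quantity $\mu_e$. It is the largest coefficient in the chain rule expansion of certain weighted derivatives of order $p+1$. The results are as follows.

- On every element, the worst-case error in the maximum norm is comparable to $\mu_e$ (Theorem I).
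- On every mesh, the $L^q$ error is bounded by $\|\mu\|_{L^q}$, without any condition on Jacobians or aspect ratios. The bound is sharp when the weight ratios are bounded (Theorem II). For arbitrary weights, a second, less explicit quantity decides whether an element is optimal in $L^q$ (Theorem 4.4).
- With bounded Jacobian and weight ratios, the best constant in the main estimate of [8] is comparable to $\mu_e$ (Theorem III).
- For polynomial elements, the Ciarlet–Raviart derivative bounds are necessary (Theorem IV).
- For shape regular simplices, the estimate of [8] is equivalent to $\mu_e=O(h_e^{p+1})$ with no further hypothesis (Theorem V).

As in [8], we study best approximation only, and not the errors of a particular numerical method.

Section 2 fixes notation and Section 3 reviews earlier work. Section 4 proves the two-sided estimates, and Section 5 derives the conditions for optimal convergence. Section 6 shows how to compute the metric. Section 7 contains examples, and Section 8 lists what remains open.

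## 2. Notation and Preliminaries

### 2.1 Constants

We fix the dimension $d$ and the degree $p\ge1$, and use standard multi-index notation with unit vectors $\mathbf e_k$. We write $A\lesssim B$ if $A\le CB$ with $C=C(p,d)$, and $A\asymp B$ if also $B\lesssim A$. A subscript, as in $\lesssim_\kappa$, allows $C$ to depend on an upper bound for the indicated quantity. In the lemmas, constants may also depend on the degrees of the polynomials involved. In every application these degrees are bounded in terms of $p$ and $d$.

### 2.2 Bernstein–Bézier Elements

The reference element $\hat\Omega$ is the closed unit simplex or the closed unit cube. Define sets of multi-indices by

$$
\begin{aligned}
&\text{simplex:}&& I^n=\{i:|i|\le n\}, &&\Gamma=\{\alpha:|\alpha|=p+1\},\\
&\text{cube:}&& I^n=\{i:\max_k i_k\le n\}, &&\Gamma=\{(p+1)\mathbf e_k:1\le k\le d\}.
\end{aligned}
$$

Put $I=I^p$. The Bernstein polynomials $B_i$, $i\in I$, form a basis of $\mathscr P=\operatorname{span}\{\xi^i:i\in I\}$. Given weights $w_i>0$ and control points $P_i\in\mathbb R^d$, set

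$$
w=\sum_i w_iB_i,\qquad R_i=\frac{w_iB_i}{w},\qquad F=\sum_iP_iR_i .
$$

The element $\Omega_e=F(\hat\Omega)$ is **valid** if $F$ is injective. All elements below are valid, and we identify functions on $\Omega_e$ and on $\hat\Omega$ through $F$. The local space $S_e=\operatorname{span}\{R_i\}$ contains the affine functions of the physical coordinates $x$. We write

$$
h_e=\operatorname{diam}\Omega_e,\qquad \kappa_e=\frac{\max w}{\min w},\qquad \chi_e=\frac{\max|\det\nabla_\xi F|}{\min|\det\nabla_\xi F|}\in[1,\infty].
$$

Units are chosen so that all elements lie in the closed unit ball $\mathbb B$.

A **mesh** is a finite set of elements, any two of which are disjoint or meet in a common proper face. On a common face, the control points and weights agree under an affine identification of the reference faces. The union of the elements is $\Omega$. The space $S^{\rm dg}$ consists of the functions that lie in $S_e$ on each element, and $S^{\rm c}$ is its continuous subspace.

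For a set $D$ and a space $S$, the worst-case error is

$$
E_q(D,S)=\sup\big\{\operatorname{dist}_{L^q(D)}(u,S):\ \|u\|_{C^{p+1}(\mathbb B)}\le1\big\}.
$$

We abbreviate $E_q(\Omega_e)=E_q(\Omega_e,S_e)$. We also let $E^*(\Omega_e)$ be the smallest constant with

$$
\operatorname{dist}_{L^2(\Omega_e)}(u,S_e)\le E^*(\Omega_e)\,\|u\|_{H^{p+1}(\Omega_e)}\qquad\text{for all }u\in H^{p+1}(\Omega_e).
$$

### 2.3 Projective Coordinates

Put $t_k=\xi_k/(1-\xi_1-\dots-\xi_d)$ on the simplex and $t_k=\xi_k/(1-\xi_k)$ on the cube. These coordinates map the interior of $\hat\Omega$ onto the orthant $(0,\infty)^d$. In them,

$$
R_i=\frac{W_it^i}{W(t)},\qquad W(t)=\sum_{i\in I}W_it^i ,
$$

where $W_i$ is $w_i$ times the combinatorial factor in $B_i$.

A **reweighting** replaces $w_i$ by $c\,a^iw_i$, with $c>0$ and $a\in(0,\infty)^d$. It only rescales the $t_k$, so it leaves $\Omega_e$ and $S_e$ unchanged. Every simplex has a unique reweighting with all vertex weights equal to one, called its **standard form**.

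For $n\ge1$, let $\mathcal R_n$ be the space of functions $N/W^n$ with $N\in\operatorname{span}\{t^k:k\in I^{np}\}$. Thus $\mathcal R_1=S_e$. In the coordinates $\xi$, a member of $\mathcal R_n$ is a polynomial of bounded degree divided by $w^n$. Define

$$
\theta_k=t_k\frac{\partial}{\partial t_k},\qquad \mathcal D_\gamma g=\frac{t^\gamma D_t^\gamma(Wg)}{W}.
$$

We have $\mathcal R_n\mathcal R_m\subset\mathcal R_{n+m}$, $\mathcal R_n\subset\mathcal R_{n+1}$ and $\theta_k\mathcal R_n\subset\mathcal R_{n+1}$. Since $t^\gamma D^\gamma$ is a polynomial of degree $|\gamma|$ in the $\theta_k$, and $\theta_kW/W\in\mathcal R_1$, we also have $\mathcal D_\gamma\mathcal R_n\subset\mathcal R_{n+|\gamma|}$. For $\alpha\in\Gamma$, the operator $\mathcal D_\alpha$ annihilates $S_e$.

## 3. Literature Review

### 3.1 Sufficient Conditions

Ciarlet and Raviart [6] proved optimal estimates for nondegenerate curved elements whose maps have $k$-th derivatives of size $O(h^k)$. For quadrilaterals they need only the pure derivatives. Lenoir [12] and Bernardi [4] developed this theory for curved domains, and Bazilevs et al. [3] treated NURBS. Ishizaka [10] recently obtained estimates for curved triangles that are independent of the aspect ratio, assuming uniform bounds on the curved part of the map and on its inverse.

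The main theorem of Engvall and Evans [8, Theorem II] gives $E^*(\Omega_e)\le Ch_e^{p+1}$ under four conditions:

- **(C1)** $\chi_e$ is bounded.
- **(C2)** $|D_\xi^\alpha(wF)|+|D_\xi^\alpha w|\le Ch_e^{|\alpha|}$ for $|\alpha|\le p+1$.
- **(C3)** $1/w$ is bounded.
- **(C4)** The underlying linear element is shape regular.

They measure $h_e$ on the linear element. Under these conditions their $h_e$ is comparable to ours.

### 3.2 Loss of Accuracy

Arnold, Boffi and Falk [1] characterized the reference spaces that are optimal on all bilinearly mapped meshes; see also [2]. Botti [5] and Moxey, Sastry and Kirby [13] studied how a nonaffine map lowers the order of approximation. Takacs [14] proved lower bounds on self-similar curved meshes. These works concern particular classes of maps or meshes. We know of no earlier two-sided estimate for an arbitrary curved element, and of no converse to the theorem of [6].

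### 3.3 Borrowed Ideas

Testing with polynomials in the physical coordinates is the method of [1, 14]. The monomial form of a Bézier patch and the concave envelope of its logarithmic weights are standard in the study of toric degenerations [9]. The operators $\mathcal D_\alpha$ resemble the weighted derivatives of Ditzian and Totik [7]. Building a continuous approximation from local best approximations follows an idea of Veeser [15].

## 4. Two-Sided Approximation Theory for Rational Bernstein–Bézier Elements

We first define the metric. For $\alpha\in\Gamma$, expanding $u$ about the point $F(t)$ gives

$$
\mathcal D_\alpha(u\circ F)=\sum_{|\beta|\le p+1}a_{\alpha\beta}\,(D^\beta u)\circ F,\qquad
a_{\alpha\beta}(t)=\mathcal D_\alpha\Big[\frac{(F-y)^\beta}{\beta!}\Big](t)\,\bigg|_{y=F(t)} .\tag{4.1}
$$

The coefficients with $|\beta|\le1$ vanish. The **distortion metric** of the element is

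$$
\mu_e=\max_{\alpha\in\Gamma}\ \max_{|\beta|\le p+1}\ \sup_t|a_{\alpha\beta}(t)| .
$$

It is unchanged by reweighting.

Constants that do not depend on the weights will come from working on the boxes $\Box_t=\prod_k[t_k,2t_k]$. On such a box, a polynomial with nonnegative coefficients varies by a bounded factor.

**Lemma 4.1.** *Let $g=N/V$, where $N=\sum N_kt^k$ and $V=\sum V_kt^k\ne0$ are polynomials and all $V_k\ge0$.*

*(a) For every $t$, $\ \sup_{\Box_t}|g|\asymp\max_k|N_k|t^k/V(t)$.*

*(b) Let $K\subset(0,\infty)^d$ be connected. If $|\theta_lg|\le\varepsilon$ on $\bigcup_{t\in K}\Box_t$ for all $l$, then $\operatorname{osc}_Kg\lesssim\varepsilon$.*

*Proof.* (a) On $\Box_t$ we have $V\asymp V(t)$. The polynomial $\tau\mapsto N(t_1\tau_1,\dots,t_d\tau_d)$ has coefficients $N_kt^k$, and its maximum on $[1,2]^d$ is equivalent to its largest coefficient.

(b) Let $t\in K$. Then $|g-g(t)|\lesssim\varepsilon$ on $\Box_t$. Choose $k$ to maximize $V_kt^k$, so that $V(t)\lesssim V_kt^k$. Part (a), applied to $(N-g(t)V)/V$, gives $|N_k/V_k-g(t)|\lesssim\varepsilon$. So the interval $g(K)$ is covered by boundedly many intervals of length $O(\varepsilon)$, centered at the numbers $N_k/V_k$. ∎

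We have $|t^\gamma D^\gamma W|\lesssim W$ and $|t^\gamma D^\gamma N|\lesssim\max_k|N_k|t^k$. Hence part (a) and the product rule give, for $\gamma$ of bounded order,

$$
|\mathcal D_\gamma g(t)|\lesssim\sup_{\Box_t}|g|\qquad(g\in\mathcal R_n).\tag{4.2}
$$

The next lemma is the reason that the Jacobian plays no role in our lower bounds.

**Lemma 4.2.** *(a) Polynomials $N_1,N_2$ on a fixed convex body $K$ satisfy*

$$
\sup_K|N_1|\,\sup_K|N_2|\lesssim\int_K|N_1N_2|\lesssim\sup_K|N_1N_2| .
$$

*(b) If $g=N(\xi)/w^n$ with $N$ a polynomial, then for $1\le q\le\infty$ and $\gamma$ of bounded order,*

$$
\|D_\xi^\gamma g\|_\infty\lesssim_\kappa\|g\|_\infty,\qquad |\Omega_e|^{1/q}\|g\|_\infty\lesssim_\kappa\|g\|_{L^q(\Omega_e)} .
$$

*In particular, $|\nabla_\xi F|\lesssim_\kappa h_e$.*

*Proof.* (a) The integral is continuous and positive on the compact set of pairs of polynomials of unit norm.

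(b) Scale the weights so that $\max w=1$. The first bound follows from the product rule and equivalence of norms for $N$ and $w$. Applied to $F-F(0)$, it gives the last assertion. For the second bound, write $\det\nabla_\xi F=G/w^{2d}$ with $G$ a polynomial. By (a),

$$
\|g\|_{L^1(\Omega_e)}\ge\int_{\hat\Omega}|NG|\gtrsim\sup|N|\,\sup|G|\gtrsim_\kappa\|g\|_\infty|\Omega_e| .
$$

Hölder's inequality gives the other values of $q$. ∎

We can now prove a Bramble–Hilbert inequality for rational functions that is uniform in the weights.

**Theorem 4.3.** *For all positive weights and all $g\in\mathcal R_n$,*

$$
\operatorname{dist}_{L^\infty}(g,S_e)\asymp\max_{\alpha\in\Gamma}\ \sup_t|\mathcal D_\alpha g(t)| .
$$

*Proof.* Call the right side $\varepsilon$. For $v\in S_e$ we have $\mathcal D_\alpha g=\mathcal D_\alpha(g-v)$, so (4.2) gives $\varepsilon\lesssim\|g-v\|_\infty$.

For the converse, put $f=Wg$. Define functions $c_i(t)$ by expanding a Taylor polynomial of $f$ in monomials:

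$$
T_t(\tau)=\sum_{\gamma\in I}\frac{D^\gamma f(t)}{\gamma!}(\tau-t)^\gamma=\sum_{i\in I}c_i(t)\,W_i\tau^i .
$$

Setting $\tau=t$, and comparing coefficients of $\tau^i$, gives

$$
g=\sum_{i\in I}c_iR_i,\qquad c_iR_i=\sum_{\gamma\in I,\ \gamma\ge i}\frac{(-1)^{|\gamma-i|}}{i!\,(\gamma-i)!}\,\mathcal D_\gamma g .\tag{4.3}
$$

Here $\gamma\ge i$ is meant entrywise. When $T_t(\tau)$ is differentiated in $t_k$, the sum telescopes:

$$
\frac{\partial}{\partial t_k}T_t(\tau)=\sum_{\gamma\in I,\ \gamma+\mathbf e_k\notin I}\frac{D^{\gamma+\mathbf e_k}f(t)}{\gamma!}(\tau-t)^\gamma .
$$

Therefore $R_i\,\theta_kc_i$ is a fixed linear combination of the functions $\mathcal D_{\gamma+\mathbf e_k}g$ with $\gamma\in I$ and $\gamma+\mathbf e_k\notin I$.

On the simplex, each such $\gamma+\mathbf e_k$ lies in $\Gamma$. On the cube, $\gamma+\mathbf e_k=\alpha+\gamma'$ with $\alpha=(p+1)\mathbf e_k$ and $\gamma'_k=0$. Then $\mathcal D_{\gamma+\mathbf e_k}g=\mathcal D_{\gamma'}\mathcal D_\alpha g$, and (4.2) applies to $\mathcal D_\alpha g$. In both cases,

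$$
|\theta_kc_i|\lesssim\varepsilon/R_i .\tag{4.4}
$$

For each $i$, choose $t^{(i)}$ with $R_i(t^{(i)})\ge\frac12\sup R_i$. Fix $t$ and let $K=\{t':R_i(t')\ge\frac12R_i(t)\}$. This set contains $t$ and $t^{(i)}$. It is connected, because $\log R_i$ is a concave function of $(\log t_1,\dots,\log t_d)$. On the boxes $\Box_{t'}$ with $t'\in K$ we have $R_i\gtrsim R_i(t)$.

By (4.3), $c_i$ is a polynomial divided by $t^i$ times a power of $W$. So Lemma 4.1(b) applies, and (4.4) gives

$$
|c_i(t)-c_i(t^{(i)})|\lesssim\varepsilon/R_i(t).
$$

The function $v=\sum_ic_i(t^{(i)})R_i\in S_e$ therefore satisfies $|g-v|\le\sum_i|c_i-c_i(t^{(i)})|R_i\lesssim\varepsilon$. ∎

> **Theorem I.** *Every valid element satisfies $h_e^{p+1}\lesssim\mu_e$ and*
> $$\operatorname{dist}_{L^\infty(\Omega_e)}(u,S_e)\lesssim\mu_e\,\|u\|_{C^{p+1}(\operatorname{conv}\Omega_e)} .\tag{4.5}$$
> *For $1\le q\le\infty$,*
> $$\mu_e|\Omega_e|^{1/q}\ \lesssim_\kappa\ \max_{|\beta|\le p+1}\operatorname{dist}_{L^q(\Omega_e)}(x^\beta,S_e)\ \lesssim\ E_q(\Omega_e)\ \lesssim\ \mu_e|\Omega_e|^{1/q}.\tag{4.6}$$
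> *For $q=\infty$ the first constant does not depend on $\kappa_e$. Thus $E_\infty(\Omega_e)\asymp\mu_e$, with constants depending only on $p$ and $d$.*

*Proof.* For $\alpha=(p+1)\mathbf e_k$ and $\beta=(p+1)\mathbf e_l$ we have $a_{\alpha\beta}=(\theta_kF_l)^{p+1}$. Lemma 4.1(b), applied to $F_l$ on the whole orthant, gives $h_e\lesssim\mu_e^{1/(p+1)}$.

If $\pi$ is a polynomial of degree at most $p+1$, then $\pi\circ F\in\mathcal R_{p+1}$. Theorem 4.3 and (4.1) give

$$
\operatorname{dist}_{L^\infty(\Omega_e)}(\pi,S_e)\lesssim\mu_e\max_\beta\|D^\beta\pi\|_{L^\infty(\Omega_e)} .\tag{4.7}
$$

Take for $\pi$ the Taylor polynomial of degree $p$ of $u$ at a point of $\Omega_e$. The remainder is at most a constant times $h_e^{p+1}\|u\|_{C^{p+1}(\operatorname{conv}\Omega_e)}$. This proves (4.5), and with it the last inequality in (4.6). The middle inequality holds because monomials have bounded norm.

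For $y\in\mathbb B$, the polynomial $(x-y)^\beta$ is a combination of monomials with bounded coefficients. So (4.1) and Theorem 4.3 give

$$
\mu_e\lesssim\max_{\alpha\in\Gamma}\max_{|\beta|\le p+1}\sup_t|\mathcal D_\alpha F^\beta|\lesssim\max_{|\beta|\le p+1}\operatorname{dist}_{L^\infty(\Omega_e)}(x^\beta,S_e).
$$

This is the first inequality for $q=\infty$. For finite $q$, apply Lemma 4.2(b) to $F^\beta-v$ with $v\in S_e$. ∎

In (4.6), $\kappa_e$ may be replaced by its infimum over all reweightings. Section 7.4 shows that for $q=2$ it cannot be removed. For arbitrary weights, optimality in $L^q$ is decided instead by the variation of the functions $c_i$.

**Theorem 4.4.** *Let $1\le q<\infty$, and let $c_i^\beta$ be the functions (4.3) for $g=F^\beta$. Put*

$$
V_q=\sum_{2\le|\beta|\le p}\ \sum_{i\in I}\ \min_{b\in\mathbb R}\big\|(c_i^\beta-b)R_i\big\|_{L^q(\Omega_e)} .
$$

*For every valid element, $V_q\lesssim E_q(\Omega_e)\lesssim V_q+h_e^{p+1}|\Omega_e|^{1/q}$. In particular, $E_q(\Omega_e)=O(h_e^{p+1}|\Omega_e|^{1/q})$ if and only if $V_q=O(h_e^{p+1}|\Omega_e|^{1/q})$.*

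*Proof.* Let $g=F^\beta$ and $v=\sum b_iR_i$. Then $g-v=\sum_i(c_i^\beta-b_i)R_i$. With a Taylor expansion of $u$, this gives the upper bound.

For the lower bound, tile the orthant by the boxes $\Box=\Box_t$ whose corners have coordinates that are powers of two. The functions (4.3) for $g-v$ are $c_i^\beta-b_i$. So (4.2), (4.3) and Lemma 4.1(a) give $|(c_i^\beta-b_i)R_i|\lesssim\sup_\Box|g-v|$ on $\Box$.

Since $W$ varies by a bounded factor on $\Box$, the proof of Lemma 4.2(b), with $\Box$ rescaled to $[1,2]^d$, gives

$$
|F(\Box)|^{1/q}\sup_\Box|g-v|\lesssim\|g-v\|_{L^q(F(\Box))} .
$$

Summing $q$-th powers over the boxes gives $\|(c_i^\beta-b_i)R_i\|_{L^q(\Omega_e)}\lesssim\|g-v\|_{L^q(\Omega_e)}$. ∎

We now pass to meshes. In the maximum norm, imposing continuity costs only a constant factor on each element.

**Lemma 4.5.** *For every $u\in C(\Omega)$ there is $u_h\in S^{\rm c}$ such that, on every element,*

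$$
\|u-u_h\|_{L^\infty(\Omega_e)}\lesssim\delta_e:=\operatorname{dist}_{L^\infty(\Omega_e)}(u,S_e).
$$

*Proof.* Let $v^e=\sum_ib_i^eR_i$ attain $\delta_e$. Attach the index $i$ of element $e$ to the node $F(i/p)$. At each node, use the coefficient of an element $e'$ that has the smallest $\delta_{e'}$ among the elements containing the node. The resulting function $u_h$ is continuous, because its trace on a face involves only the nodes of that face.

Fix $e$ and $i$, and let $G$ be the smallest face of $\hat\Omega$ containing $i/p$. If $e'\ne e$, this face is shared with $e'$. Deleting from $W$ all terms whose indices do not belong to $G$ can only increase $R_i$. The resulting quotient takes only values that $R_i$ takes on $G$. Hence $\sup_{\hat\Omega}R_i=\sup_GR_i$.

Let $b_i^{e'}$ be the coefficient of $v^{e'}$ at the same node. Lemma 4.1(a), applied on $G$, gives

$$
|b_i^e-b_i^{e'}|\sup_{\hat\Omega}R_i\lesssim\|v^e-v^{e'}\|_{L^\infty(G)}\le\delta_e+\delta_{e'}\le2\delta_e .
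$$

Summing over $i$ gives $\|v^e-u_h\|_{L^\infty(\Omega_e)}\lesssim\delta_e$. ∎

> **Theorem II.** *On any mesh, let $\mu$ be the function equal to $\mu_e$ on $\Omega_e$, and let $\kappa=\max_e\kappa_e$.*
>
> *(a) For $1\le q\le\infty$,*
> $$\|\mu\|_{L^q(\Omega)}\lesssim_\kappa E_q(\Omega,S^{\rm dg})\le E_q(\Omega,S^{\rm c})\lesssim\|\mu\|_{L^q(\Omega)} .$$
> *The lower bound is realized by a monomial of degree at most $p+1$. For $q=\infty$ it does not depend on $\kappa$.*
>
> *(b) For every $u\in H^{p+1}(\mathbb R^d)$,*
> $$\operatorname{dist}_{L^2(\Omega)}(u,S^{\rm c})\lesssim\big(\max_e\mu_e\big)\,\|u\|_{H^{p+1}(\mathbb R^d)} .$$
>
> *(c) Suppose $|(\nabla_\xi F)^{-1}|\le\sigma/h_e$ on every element. Then the worst-case error in the broken $H^1$ seminorm, for $S^{\rm dg}$ or $S^{\rm c}$, is comparable to $\big(\sum_e|\Omega_e|\,\mu_e^2/h_e^2\big)^{1/2}$. The constants depend on $p,d,\kappa,\sigma$.*

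*Proof.* (a) The upper bound follows from (4.5) and Lemma 4.5. For the lower bound, take the $\ell^q$ norm over the elements in (4.6). This gives

$$
\|\mu\|_{L^q(\Omega)}\lesssim_\kappa\sum_{|\beta|\le p+1}\operatorname{dist}_{L^q(\Omega)}(x^\beta,S^{\rm dg}).
$$

(b) Let $h=\max h_e$. Choose $\phi\in C_c^\infty(\mathbb B)$ with integral one and vanishing moments of orders $1,\dots,p$. Let $\tilde u=u*h^{-d}\phi(\cdot/h)$. Taylor's formula gives $\|u-\tilde u\|_{L^2}\lesssim h^{p+1}\|u\|_{H^{p+1}}$, and $h^{p+1}\lesssim\max\mu_e$.

Pick $x_e\in\Omega_e$, and let $U_e$ be the ball of radius $2h$ about $x_e$. By the Cauchy–Schwarz inequality, $\|\tilde u\|_{C^{p+1}(\operatorname{conv}\Omega_e)}\lesssim h^{-d/2}\|u\|_{H^{p+1}(U_e)}$. Then (4.5) and Lemma 4.5 give $u_h\in S^{\rm c}$ with

$$
\|\tilde u-u_h\|^2_{L^2(\Omega)}\lesssim\big(\max_e\mu_e^2\big)\sum_eh^{-d}|\Omega_e|\,\|u\|^2_{H^{p+1}(U_e)} .
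$$

The elements with $y\in U_e$ lie within distance $3h$ of $y$, so their total volume is $O(h^d)$. The sum is therefore $O(\|u\|^2_{H^{p+1}})$.

(c) Let $\|u\|_{C^{p+1}(\mathbb B)}\le1$, and take $u_h$ from Lemma 4.5. On $\Omega_e$, let $\pi$ be the Taylor polynomial used above. Then $|\nabla(u-\pi)|\lesssim h_e^p\lesssim\mu_e/h_e$ and $|\pi-u_h|\lesssim\mu_e$. Lemma 4.2(b) gives $|\nabla_\xi(\pi-u_h)|\lesssim_\kappa\mu_e$, so $|\nabla(\pi-u_h)|\lesssim_{\kappa,\sigma}\mu_e/h_e$. This is the upper bound.

For the lower bound, let $g=x^\beta-v$ with $v\in S_e$. Lemma 4.2(b) gives

$$
h_e\|\nabla g\|_{L^2(\Omega_e)}\gtrsim_\kappa\|\nabla_\xi g\|_{L^2(\Omega_e)}\gtrsim_\kappa|\Omega_e|^{1/2}\|\nabla_\xi g\|_\infty\gtrsim|\Omega_e|^{1/2}\operatorname{osc}g .
$$

Since $S_e$ contains the constants, $\operatorname{osc}g\ge\operatorname{dist}_{L^\infty}(x^\beta,S_e)$. Conclude as in (a). ∎

## 5. Optimal Families of Rational Bernstein–Bézier Meshes

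When the weight ratio is bounded, the metric can be written with ordinary derivatives. Scale the weights so that $\max w=1$, and define $b_{\alpha\beta}$ and $\nu_e$ by

$$
D_\xi^\alpha(w\cdot u\circ F)=\sum_{|\beta|\le p+1}b_{\alpha\beta}\,(D^\beta u)\circ F\quad(\alpha\in\Gamma),\qquad \nu_e=\max_{\alpha,\beta}\|b_{\alpha\beta}\|_\infty .
$$

**Theorem 5.1.** *We have $\nu_e\asymp_\kappa\mu_e$.*

*Proof.* Let $\pi$ be a polynomial of degree at most $p+1$, and let $f=w\cdot\pi\circ F$. Then

$$
\operatorname{dist}_{L^\infty}(\pi,S_e)\asymp_\kappa\operatorname{dist}_{L^\infty}(f,\mathscr P)\asymp_\kappa\max_{\alpha\in\Gamma}\|D_\xi^\alpha f\|_\infty .\tag{5.1}
$$

In the second equivalence, the upper bound on the distance is Taylor's formula on the simplex. On the cube it follows by interpolating in one variable at a time. The lower bound is Lemma 4.2(b), applied to $f-N$ with $N\in\mathscr P$.

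Now take the maximum over the monomials $\pi$. The left side becomes comparable to $\mu_e$ by Theorem I. The right side becomes comparable to $\nu_e$, by testing with $(x-y)^\beta$ as in that proof. ∎

Each $b_{\alpha\beta}$ is a sum of products of derivatives of $w$ and $F$ of total order $p+1$. Conditions (C2) and (C3) therefore imply that $\kappa_e$ is bounded and that $\nu_e=O(h_e^{p+1})$. So the next theorem contains [8, Theorem II]. It removes (C4) and replaces (C2) by a necessary and sufficient condition.

> **Theorem III.** *Every valid element satisfies*
> $$\mu_e\lesssim_\kappa E^*(\Omega_e)\lesssim_{\kappa,\chi}\mu_e .$$
> *In a family with $\kappa_e$ and $\chi_e$ bounded, $E^*(\Omega_e)=O(h_e^{p+1})$ if and only if $\mu_e=O(h_e^{p+1})$.*

*Proof.* The lower bound follows from (4.6), since $\|x^\beta\|_{H^{p+1}(\Omega_e)}\lesssim|\Omega_e|^{1/2}$.

For the upper bound, transfer the Poincaré inequality from $\hat\Omega$, using $|\nabla_\xi F|\lesssim_\kappa h_e$. This gives $\|v\|_{L^2(\Omega_e)}\lesssim_{\kappa,\chi}h_e\|\nabla v\|_{L^2(\Omega_e)}$ for $v$ of mean zero.

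Choose $\pi$ of degree at most $p$ so that $D^\beta(u-\pi)$ has mean zero on $\Omega_e$ for all $|\beta|\le p$. Iterating the Poincaré inequality gives

$$
\|u-\pi\|_{L^2(\Omega_e)}\lesssim_{\kappa,\chi}h_e^{p+1}\|u\|_{H^{p+1}(\Omega_e)} .
$$

The mean of each $D^\beta\pi$ is at most $U=|\Omega_e|^{-1/2}\|u\|_{H^{p+1}(\Omega_e)}$ in absolute value. Since $h_e\le2$, the oscillation of $D^\beta\pi$ on $\Omega_e$ is controlled by the higher derivatives of $\pi$ on $\Omega_e$. Downward induction on $|\beta|$ gives $\|D^\beta\pi\|_{L^\infty(\Omega_e)}\lesssim U$. Now apply (4.7) and $h_e^{p+1}\lesssim\mu_e$. ∎

For polynomial elements the condition on $\mu_e$ separates into one condition for each order of derivative. Let $A_k$ be the supremum of $|\partial_v^kF|$ over $\hat\Omega$ and over directions $v$. On the simplex, $v$ ranges over all unit vectors. On the cube, it ranges over the coordinate vectors.

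> **Theorem IV.** *Let $w\equiv1$ and $M\ge1$.*
>
> *(a) If $A_k\le Mh_e^k$ for $2\le k\le p$, then $\mu_e\lesssim_Mh_e^{p+1}$.*
>
> *(b) Conversely, let $\mu_e\le Mh_e^{p+1}$. If the element is a simplex, then*
> $$A_k\lesssim M^{k-1}h_e^k\qquad(1\le k\le p).$$
> *If it is a cube and $\|\partial F/\partial\xi_l\|_\infty\ge h_e/\sigma$ for every $l$, the same holds with a constant that also depends on $\sigma$.*

*Proof.* We have $A_1\lesssim h_e$ and $A_{p+1}=0$. Each $b_{\alpha\beta}$ is a sum of products of derivatives of $F$ of total order $p+1$. On the cube these are pure derivatives, and on the simplex the mixed ones are controlled by the $A_k$. This proves (a).

For (b), consider first the simplex. Regard $f_k=\ell\cdot\partial_v^kF(\xi)$ as a polynomial in $(\xi,v,\ell)\in\hat\Omega\times\mathbb B\times\mathbb B$. Its supremum is $A_k$, and $A_1\gtrsim h_e$.

Let $2\le k\le p$ and $j=p+2-k$. Apply $\partial_v^{p+1}$ to $u\circ F$ at the point $\xi$, where $u(x)=(\ell\cdot(x-F(\xi)))^j/j!$. The result is $O(\nu_e)$. By Faà di Bruno's formula it equals

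$$
\binom{p+1}{k}f_1^{\,p+1-k}f_k+\sum c_{k_1\dots k_j}\,f_{k_1}\cdots f_{k_j},
$$

where the sum runs over $1\le k_1,\dots,k_j<k$ with $k_1+\dots+k_j=p+1$, and the coefficients are combinatorial constants.

By induction on $k$, each product in the sum is $O(M^{p+1-j}h_e^{p+1})$, and $p+1-j=k-1$. Lemma 4.2(a) and Theorem 5.1 now give

$$
A_1^{p+1-k}A_k\lesssim\sup\big|f_1^{\,p+1-k}f_k\big|\lesssim M^{k-1}h_e^{p+1}.
$$

Dividing by $A_1^{p+1-k}$ completes the induction. On the cube, run the same argument for each fixed $v=\mathbf e_l$, using $\sup|f_1|\ge h_e/\sigma$. ∎

Part (a) is the classical condition of [6]. Part (b), with Theorem I, shows that a polynomial simplex has optimal order in some $L^q$ only if that condition holds, however thin or nearly singular the element is.

For rational simplices we can also remove the hypotheses on $\kappa_e$ and $\chi_e$. Under a volume condition, optimal convergence forces both of them.

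> **Theorem V.** *Let $p\ge2$ and $\sigma,M\ge1$. There is $h_0=h_0(p,d,\sigma,M)>0$ with the following property. Let $\Omega_e$ be a valid rational simplex in standard form, with $|\Omega_e|\ge h_e^d/\sigma$ and $h_e\le h_0$. If one of the inequalities*
> $$E^*(\Omega_e)\le Mh_e^{p+1},\qquad E_2(\Omega_e)\le Mh_e^{p+1}|\Omega_e|^{1/2},\qquad \mu_e\le Mh_e^{p+1}$$
> *holds, then all three hold with $M$ replaced by $C(p,d)M$. Moreover,*
> $$\chi_e\le2,\qquad \max_i|w_i-1|\lesssim_\sigma Mh_e .\tag{5.2}$$

*Proof.* The first inequality implies the second up to a constant, and so does the third by Theorem I. It suffices to deduce (5.2) from the second. Indeed, $\kappa_e\le2$ then holds for small $h_0$, and Theorems I and III give the rest.

Put $y=(F-F(0))/h_e$, so that $|y|\le1$. The second inequality gives

$$
\operatorname{dist}_{L^2(\Omega_e)}(y_l^j,S_e)\le\varepsilon|\Omega_e|^{1/2}\qquad(1\le j\le p,\ 1\le l\le d),\tag{5.3}
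$$

with $\varepsilon=C(p,d)Mh_e$. We show that (5.3) implies $\chi_e\le2$ and $\max|w_i-1|\lesssim_\sigma\varepsilon$ once $\varepsilon$ is small in terms of $p,d,\sigma$. If not, there is a sequence of elements with $\varepsilon\to0$ along which either $\chi_e>2$ or $\max|w_i-1|/\varepsilon\to\infty$. We pass to subsequences freely.

*Step 1: the Jacobian is large at some point.* Let $J=\det(\theta_ky_l)$ and $s=(\log t_1,\dots,\log t_d)$. Then $\int|J|\,ds=|\Omega_e|/h_e^d\ge1/\sigma$.

Write $y=\sum\eta_iR_i$ and $\tilde Y=(W,Wy)$. Column operations give $J=W^{-d-1}\det[\tilde Y,\theta_1\tilde Y,\dots,\theta_d\tilde Y]$; compare [8, Theorem 6.1]. By the Cauchy–Binet formula,

$$
J=\sum_T\det[(1,\eta_i)]_{i\in T}\ \det[(1,i)]_{i\in T}\ \prod_{i\in T}R_i ,
$$

where $T$ runs over the affinely independent subsets of $I$ with $d+1$ members.

Put $\bar R_i=R_i/\sup R_i\le1$. Lemma 4.1(a) gives $|\eta_i|\sup R_i\lesssim1$, so $|J|\lesssim\sum_T\prod_{i\in T}\bar R_i$. For $T=\{i_0,\dots,i_d\}$, let $z_m=\log(\bar R_{i_m}/\bar R_{i_0})$ for $1\le m\le d$. Then

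$$
\prod_{i\in T}\bar R_i\le\min_{i\in T}\bar R_i\le e^{-\max_m|z_m|}.
$$

The map $s\mapsto z$ is affine, with a nonsingular integer matrix. Hence $\int|J|^{1/2}ds\lesssim1$, and there is a point $t_0$ with $|J(t_0)|\gtrsim\sigma^{-2}$.

*Step 2: the limit is affine.* Reweight so that $t_0=(1,\dots,1)$ and $W(t_0)=1$. The coefficients of $W$ are then bounded, and so are those of $Wy$ by Lemma 4.1(a). We may assume that $W\to W^*$ and $y\to y^*$, smoothly on compact subsets of the orthant. Here $|y^*|\le1$ and $J^*(t_0)\ne0$.

Near $t_0$, $|J|$ stays bounded below. So (5.3) shows that $W^*(y_l^*)^p$ is a polynomial of degree at most $p$.

Write $y_l^*=N_l/L_l$ in lowest terms. Then $L_l^p$ divides $W^*$. The polynomial $L_l$ is not constant, because $y_l^*$ is bounded on the orthant and not constant. Since $\deg W^*\le p$, we can normalize so that

$$
W^*=L^p,\qquad y_l^*=N_l/L,\qquad L=b_0+b_1t_1+\dots+b_dt_d,\qquad \deg N_l\le1,
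$$

with $L$ positive on the orthant.

Because $|N_l|\le L$, each coefficient of $N_l$ is bounded in absolute value by the corresponding $b_k$. If some $b_k$ with $k\ge1$ vanished, $y^*$ would not depend on $t_k$. If $b_0$ vanished, $y^*$ would be constant along rays. Both contradict $J^*(t_0)\neq0$, so all $b_k$ are positive.

The reweightings back to standard form therefore converge. In standard form, $w_i\to1$ for all $i$, and $y$ converges in $C^1(\hat\Omega)$ to an invertible affine function of $\xi$. In particular $\chi_e\to1$. So it is the alternative $\max|w_i-1|/\varepsilon\to\infty$ that holds.

*Step 3: linearization.* Write $w=1+\omega$ and $wy_1=\ell+\zeta$, where $\ell$ is affine and $\omega,\zeta\in\mathscr P$ vanish at the vertices. Put $\rho=\|\omega\|_\infty+\|\zeta\|_\infty$. Then $\rho\to0$ and $\varepsilon/\rho\to0$, while $\ell$ tends to a nonconstant affine function $\ell^*$.

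By Lemma 4.2(b) and (5.3), $\operatorname{dist}_{L^\infty}(wy_1^j,\mathscr P)\lesssim\varepsilon$. On the other hand,

$$
wy_1^j=(\ell+\zeta)^j(1+\omega)^{1-j}=\ell^j+\ell^{j-1}\big(j\zeta-(j-1)\ell\omega\big)+O(\rho^2).
$$

Let $(\omega^*,\zeta^*)\ne0$ be a limit of $(\omega,\zeta)/\rho$. Dividing by $\rho$, we find that $(\ell^*)^{j-1}\big(j\zeta^*-(j-1)\ell^*\omega^*\big)$ has degree at most $p$ for $1\le j\le p$.

For $j=p$, the polynomial $p\zeta^*-(p-1)\ell^*\omega^*$ has degree at most one. It vanishes at the vertices, so it is zero. For $j=p-1$, the polynomial

$$
(p-1)\zeta^*-(p-2)\ell^*\omega^*=\ell^*\omega^*/p
$$

has degree at most two. So $\omega^*$ is affine, and hence zero. Then $\zeta^*=0$ too, a contradiction. ∎

## 6. A Computable Distortion Metric

The supremum in the definition of $\mu_e$ can be replaced by a finite maximum. Let $n=2p+2$. Expanding $(F-y)^\beta$ in (4.1) shows that $a_{\alpha\beta}\in\mathcal R_n$, so

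$$
a_{\alpha\beta}=W^{-n}\sum_{k\in I^{np}}N_{\alpha\beta k}\,t^k .
$$

The $N_{\alpha\beta k}$ are polynomials in the weights and control points, obtained by multiplying and differentiating polynomials. For $k\in I^{np}$, define $\overline w_k$ by the linear program

$$
\log\overline w_k=\max\Big\{\sum_{i\in I}\lambda_i\log w_i:\ \lambda_i\ge0,\ \sum_i\lambda_i=n,\ \sum_i\lambda_i\,i=k\Big\}.
$$

If all weights lie in a fixed compact subset of $(0,\infty)$, then $\overline w_k$ is bounded above and below, and this step can be skipped.

> **Theorem VI.** *For every valid element,*
> $$\mu_e\asymp\max_{\alpha,\beta,k}\frac{|N_{\alpha\beta k}|}{\overline w_k} .$$

*Proof.* Lemma 4.1(a) gives $\sup|a_{\alpha\beta}|\asymp\max_k|N_{\alpha\beta k}|\sup_tt^k/W^n$. Also $W\asymp\max_iw_it^i$. The linear program is feasible, since $k/n\in\operatorname{conv}I$. By duality,

$$
\min_{s\in\mathbb R^d}\Big[n\max_i(\log w_i+i\cdot s)-k\cdot s\Big]=\log\overline w_k .
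$$

Hence $\sup_tt^k/W^n\asymp1/\overline w_k$. ∎

For polynomial elements, the difference stencils of [8] give a simpler formula. They must be applied to the products of the coordinates of $F$, rather than to $F$ itself.

**Corollary 6.1.** *Let $w\equiv1$. Let $C_i^\beta$ be the Bézier coefficients of $(F-P_0)^\beta$ in degree $|\beta|p$, and let $\Delta^\alpha$ be the forward difference in $i$. Then*

$$
\mu_e\asymp h_e^{p+1}+\max_{2\le|\beta|\le p}\ \max_{\alpha\in\Gamma}\ \max_i|\Delta^\alpha C_i^\beta| .
$$

*Proof.* In Theorem I the monomials may be replaced by the polynomials $(x-P_0)^\beta$. Those of degree at most one lie in $S_e$. Those of degree $p+1$ are at most $h_e^{p+1}\lesssim\mu_e$ on $\Omega_e$. For the others use (5.1). The Bézier coefficients of $D_\xi^\alpha(F-P_0)^\beta$ are a fixed multiple of $\Delta^\alpha C_i^\beta$, and the largest one is equivalent to the maximum norm. ∎

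These formulas give a cost functional for mesh optimization. By Theorem II, when the weight ratios are bounded, $\sum_e|\Omega_e|\mu_e^2$ is comparable to the square of the worst-case $L^2$ error.

## 7. Examples

Throughout this section $h$ is a small parameter.

### 7.1 Perturbed Control Points

Let $p\ge2$ and $1<r\le p$. Consider the polynomial simplex $F=h\xi+h^r\Phi(\xi)$, where $\Phi$ is fixed and has degree exactly $p$.

Every $b_{\alpha\beta}$ is $O(h^{r+1})$. The case $j=2$ of the expression in the proof of Theorem IV is $(p+1)f_1f_p+O(h^{2r})$, which has size $h^{r+1}$. So $\mu_e\asymp h^{r+1}$, with constants depending on $\Phi$.

Suppose such elements fill a volume $m$ of a quasi-uniform polynomial mesh of a fixed domain, and all other elements are optimal. By Theorem II, the worst-case $L^2$ error has exact order

$$
h^{p+1}+m^{1/2}h^{r+1}.
$$

Cubic elements with third derivatives of order $h^2$ showed slow convergence in the experiments of [8, Section 7.1]. Here that is the case $p=3$, $r=2$, and for $m\asymp1$ exactly one order is lost.

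### 7.2 Cancellation Between Derivatives

Let $p=3$ and $\delta=h^{1/2}$. On the square, take $F=(f(\xi_1),h\xi_2)$ with $f(\xi_1)=h(\xi_1+\delta\xi_1^2-\frac12\delta^2\xi_1^3)$. The nonzero coefficients $b_{\alpha\beta}$ are

$$
4f'f'''+3(f'')^2=h^2(45\delta^4\xi_1^2-60\delta^3\xi_1),\qquad 6(f')^2f'',\qquad (f')^4,\qquad h^4 .
$$

So $\mu_e\asymp h^{7/2}$. The bound of [8, Theorem I] estimates $f'f'''$ and $(f'')^2$ separately, and gives only $h^3$.

### 7.3 Perturbed Weights

Let $p\ge2$. Take the simplex with control points $P_i=hi/p$ and arbitrary weights $w_i=1+O(h^{p-1})$. Then $wF=h\xi+O(h^p)$, and hence

$$
wF^\beta=h^{|\beta|}\xi^\beta+O(h^{|\beta|+p-1}).
$$

For $2\le|\beta|\le p$ this is within $O(h^{p+1})$ of $\mathscr P$. Theorem I gives $\mu_e=O(h^{p+1})$, so the element is optimal.

Now choose $w=1+h^{p-1}B_i$, where $i$ is not a vertex index. The $p$-th derivatives of $w$ have size $h^{p-1}$, so (C2) fails. No reweighting repairs this. Indeed, (C2) and (C3) would force $c\asymp1$ and $a_k=1+O(h)$, and such a reweighting leaves those derivatives of size $h^{p-1}$. Thus (C2) is not necessary in any degree $p\ge2$. For $p=2$, this example also shows that the rate in (5.2) is sharp.

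### 7.4 Hypotheses That Cannot Be Removed

All three examples are biquadratic.

*The Jacobian ratio in Theorem III.* Let $F=\big(h\xi_1,\ h^3\xi_2((\xi_1-\frac12)^2+\delta)\big)$. Theorem IV(a) gives $\mu_e\lesssim h^3$ for $0<\delta\le1$.

Let $u=u(x_1)$ vanish to the left of the strip $|\xi_1-\frac12|\le\sqrt\delta$. Let $u''$ rise linearly from $0$ to $1$ across the strip and equal $1$ to its right. The strip has relative area $O(\delta^{3/2})$, so $\|u\|^2_{H^3(\Omega_e)}\lesssim|\Omega_e|(1+\sqrt\delta/h^2)$. As $\delta\to0$, the function $u\circ F$ tends to $\frac12h^2(\xi_1-\frac12)_+^2$, which is not a polynomial. Hence $E^*(\Omega_e)\gtrsim h^2$ for small $\delta$.

So the Jacobian matters when the norm of $u$ is taken on the element alone. By Theorem II(b), it does not matter on the whole mesh.

*The weight ratio in (4.6).* Let $w=1-\xi_1+\delta\xi_1$ and $z=\delta\xi_1/w\in[0,1]$, and take $F=\frac12\big(z,\ \delta\xi_2(\delta+1-\xi_1)\big)$. Since $h_e\ge\frac12$, we have $\mu_e\gtrsim1$.

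The width of the element above $z$ is proportional to

$$
\varphi(z)=\delta+\frac{\delta(1-z)}{z+\delta(1-z)} .
$$

Here $\int_0^1\varphi\gtrsim\delta\log(1/\delta)$ and $\int_0^1z^2\varphi\lesssim\delta$. Approximating $u$ by the constant $u(0)$ gives $E_2(\Omega_e)|\Omega_e|^{-1/2}\lesssim(\log(1/\delta))^{-1/2}$, which tends to zero with $\delta$.

*The condition on cubes in Theorem IV(b).* The map $F=(h\xi_1,\ h^{3/2}(\xi_2+\xi_2^2))$ has $\nu_e\asymp h^3$, although $A_2=2h^{3/2}$.

## 8. Conclusions

One computable number determines, up to constants, the worst-case maximum norm error of every rational Bernstein–Bézier element. With bounded weight ratios it also determines the $L^q$ error of every mesh. This settles the status of the conditions in [8]:

- Condition (C4) can be dropped from the $L^2$ estimate, and (C1) can be dropped from its mesh-level version.
- Condition (C2), for derivatives of order at least one, is necessary for polynomial simplices. It is too strong for rational ones.
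- For shape regular simplices in standard form with $p\ge2$, conditions (C1) and (C3) follow from optimal convergence.

Three questions remain. First, our constants are not explicit in $p$, so the results say nothing about $p$-refinement. Second, the mesh-level lower bound is sharp for functions in $C^{p+1}$. For functions in $H^{p+1}$, we only place the worst-case error between $\|\mu\|_{L^2}$ and $\|\mu\|_{L^\infty}$. Third, the $H^1$ result assumes a bound on the inverse Jacobian. Without it, a characterization for continuous elements is difficult even on straight triangles [11].
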